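\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wD}{\widetilde{\Delta}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\begin{center}
{\bf RATIO ASYMPTOTICS OF $L^p$ EXTREMAL AND WEIGHTED CHEBYSHEV POLYNOMIALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Denisov--Rakhmanov theorem holds in every $L^p$ norm, $1\le p\le\infty$. The monic polynomials of least norm have ratio asymptotics whenever the weight is positive almost everywhere on an interval and the remaining points of the support are isolated. Neither Szeg\H{o}'s condition nor smoothness is required. We also obtain relative asymptotics and describe the ratio limits on several intervals.
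\end{abstract}

\section{Introduction}

Let $\mu$ be a finite positive Borel measure whose support is an interval $\wD=[a,b]$, and let $Q_n$ be the monic polynomial of degree $n$ with least norm in $L^2(\mu)$. By a theorem of E.~A. Rakhmanov \cite{Rak1,Rak2}, the single hypothesis $\mu'>0$ a.e. on $\wD$ implies
\begin{equation}\label{rak}
\lim_{n\to\infty}\frac{Q_{n+1}(z)}{Q_n(z)}=\frac{\varphi(z)}{\varphi'(\infty)},\qquad \K\subset\C\setminus\wD .
\end{equation}
Here $\varphi$ maps $\overline{\C}\setminus\wD$ conformally onto the exterior of the unit disk, with $\varphi(\infty)=\infty$ and $\varphi'(\infty)=4/(b-a)$. The notation $\K\subset U$ indicates uniform convergence on compact subsets of $U$.

A large theory has grown out of (\ref{rak}). M\'at\'e, Nevai and Totik \cite{MNT} derived relative asymptotics under the same hypothesis. Denisov \cite{Den} (see also \cite{NT}) allowed isolated mass points off the interval. Damanik, Killip and Simon \cite{DKS} and Remling \cite{Rem} treated several intervals and more general supports. For multiple orthogonal polynomials of Nikishin systems, the analogue of (\ref{rak}) is due to Aptekarev, L\'opez Lagomasino and Rocha \cite{ALR}, and its Denisov version to L\'opez Garc\'ia and L\'opez Lagomasino \cite{LL}. In all these works the polynomials are defined by linear orthogonality relations.

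The same question arises when $L^2$ is replaced by $L^p$. The minimizers then include the weighted Chebyshev polynomials ($p=\infty$) and the node polynomials of Gauss--Tur\'an quadratures ($p=4,6,\ldots$). Their asymptotic theory goes back to Bernstein \cite{Ber} and Widom \cite{Wid}. Strong asymptotics are known under Szeg\H{o}'s condition or stronger ones; see \cite{LS,Tot,KP} and, for recent work, \cite{CSZ1,AZ,CSZ2,BEZ}. They are also known for certain smooth exponential weights outside the Szeg\H{o} class \cite{LevLub}. To our knowledge, for $p\ne2$ the limit (\ref{rak}) has been obtained only under hypotheses of these kinds, and its validity under Rakhmanov's condition has remained open. We prove it for all $1\le p\le\infty$.

We work with the following norms.
\begin{itemize}
\item If $1\le p<\infty$, then $\mu$ is a finite positive Borel measure with compact infinite support $S\subset\R$, and
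\[ \|f\|=\Big(\int|f|^p\,d\mu\Big)^{1/p},\qquad w=(\mu')^{1/p}. \]
We take $w$ Borel, finite, and zero off $S$. The singular part of $\mu$ is arbitrary.
\item If $p=\infty$, then $w:\R\to[0,\infty)$ is upper semicontinuous, the closure $S$ of $\{w>0\}$ is compact and infinite, and
\[ \|f\|=\sup_S w|f| . \]
Semicontinuity is no restriction, because a bounded weight and its upper semicontinuous regularization give the same norm to every continuous function.
\end{itemize}
In both cases $\Delta$ is the convex hull of $S$ and $\Sigma=\{w>0\}$. We agree that $1/\infty=0$. From now on, $Q_n$ is a monic real polynomial of degree $n$ with least norm, and $q_n=Q_n/\|Q_n\|$. For $p=1$ there may be several minimizers, and any choice is allowed.

\begin{theo}\label{main}
Let $1\le p\le\infty$. Suppose that $S=\wD\cup e$, where $w>0$ a.e. on $\wD=[a,b]$ and every point of $e=S\setminus\wD$ is isolated in $S$. Then
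\[
\lim_{n\to\infty}\frac{\|Q_{n+1}\|}{\|Q_n\|}=\frac{b-a}{4},\qquad
\lim_{n\to\infty}\frac{Q_{n+1}(z)}{Q_n(z)}=\frac{\varphi(z)}{\varphi'(\infty)},\quad \K\subset\C\setminus S .
\]
\end{theo}

The case $p=2$ is Denisov's theorem. The proof also yields the following facts.

\begin{co}\label{cor}
Under the hypotheses of Theorem \ref{main}, each point of $e$ attracts exactly one zero of $Q_n$, and the zeros have no other limit points off $\wD$. If $p<\infty$, then for every continuous $f$
\[
\lim_{n\to\infty}\int f|q_n|^p\,d\mu=\frac1\pi\int_a^b\frac{f(x)\,dx}{\sqrt{(b-x)(x-a)}} .
\]
\end{co}

Next, let $h$ be a Borel function lying between two positive constants. Define a second norm by means of $d\mu^*=h^pd\mu$ if $p<\infty$. If $p=\infty$, use the weight $w^*=hw$, assumed upper semicontinuous. A star marks the objects attached to this norm.

\begin{theo}\label{rel}
Under the hypotheses of Theorem \ref{main},
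\[
\lim_{n\to\infty}\frac{q_n^*(z)}{q_n(z)}=\frac1{D(z)},\qquad \K\subset\overline{\C}\setminus S,
\]
where $D$ is the outer function in $\overline{\C}\setminus\wD$ with $D(\infty)>0$ and $|D|=h$ a.e. on $\wD$.
\end{theo}

Our plan is that of \cite{ALR,LL}. We attach functions of second type to the polynomials, obtain normal families from an interlacing property, and identify their limits through a system of boundary value problems. In those papers the boundary conditions come from theorems on orthogonality with respect to varying measures. In our case the varying measure would be $|Q_n|^{p-2}d\mu$, which oscillates as fast as $Q_n$, and those theorems do not apply. Instead, we magnify the picture $n$ times near a typical point. There, two sharp inequalities, one for the polynomial and one for its function of second type, are forced to become equalities. The passage to entire functions, and the use of maximal functions to discard bad points, are borrowed from Lubinsky's work on universality \cite{Lub1,Lub2}.

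Section 2 introduces the functions of second type. Section 3 contains the interlacing property and the boundary conditions. These hold for an arbitrary support (Theorem \ref{bdry}) and are an $L^p$ counterpart of the reflectionless property in \cite{Rem}. In Section 4 we solve the resulting system on finitely many intervals (Theorem \ref{several}) and deduce the statements above.

\section{Extremality and functions of second type}

For a finite real measure $\lambda$ we write $\widehat\lambda(z)=\int(z-x)^{-1}d\lambda(x)$, and $|\lambda|$ is its variation. The Lebesgue measure of a set $A$ is $|A|$, the upper half plane is $\C_+$, and $p'$ is the exponent conjugate to $p$.

\begin{lem}\label{dual}
For each $n\ge1$ there is a real measure $\lambda_n$ on $S$ such that $\nu_n=q_n\lambda_n$ is a probability measure and
\begin{equation}\label{orth}
\int x^k\,d\lambda_n=0,\quad 0\le k<n,\qquad\quad \int|f|\,d|\lambda_n|\le\|f\|,\quad f\in C(S).
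\end{equation}
If $p<\infty$, then $d\lambda_n=s_n|q_n|^{p-1}d\mu$, where $|s_n|\le1$ and $s_n=\sgn q_n$ off the zeros of $q_n$ (with $0^0=1$). If $p=\infty$, then $w|q_n|=1$ on the support of $\lambda_n$.
\end{lem}

\begin{proof}
Let $p<\infty$. The distance from $q_n$ to the polynomials of lower degree is $1$. By the Hahn--Banach theorem, some $g$ of norm one in $L^{p'}(\mu)$ annihilates those polynomials and satisfies $\int q_ng\,d\mu=1$. Equality in H\"older's inequality shows that $g$ has the stated form. Take $d\lambda_n=g\,d\mu$.

Let $p=\infty$. The alternation theorem (see \cite{CSZ2} for semicontinuous weights) provides points $x_0<\cdots<x_n$ with $w(x_j)q_n(x_j)=(-1)^{n-j}$. In the $n$th divided difference at these points, the coefficient of $f(x_j)$ also has sign $(-1)^{n-j}$. Let $\lambda_n$ be the positive multiple of this functional for which $\int q_nd\lambda_n=1$. Then $\nu_n\ge0$ and $|\lambda_n|=w\nu_n$, and (\ref{orth}) follows.
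\end{proof}

We call $\Psi_n=\widehat\lambda_n$ the $n$th \emph{function of second type}, and we put $G_n=\widehat\nu_n$. Applying (\ref{orth}) to $(Q(z)-Q(x))/(z-x)$ gives
\begin{equation}\label{prod}
Q\Psi_n=\widehat{Q\lambda_n}\quad\text{if }\deg Q\le n;\qquad\text{in particular,}\quad G_n=q_n\Psi_n .
\end{equation}
The function $G_n$ has no zeros in $\C\setminus\Delta$, so all zeros of $Q_n$ lie in $\Delta$. On $\C_+$ we have $\im G_n<0$. For such functions and their limits we take the argument in $[-\pi,0]$.

Since $|\lambda_n|(S)\le\|1\|$ and $\Psi_n(z)=\mathcal O(z^{-n-1})$ at infinity, Montel's theorem gives
\begin{equation}\label{psi0}
\lim_{n\to\infty}\Psi_n(z)=0,\qquad\K\subset\overline{\C}\setminus S .
\end{equation}
This suffices to locate the zeros which stay away from the intervals of the support.

\begin{lem}\label{zeros}
Let $S=E\cup e$, where $E$ is a finite union of closed intervals and every point of $e=S\setminus E$ is isolated in $S$. Suppose that $\nu_n\to\nu$ weakly along a sequence $\Lambda$. Then $\nu$ is supported on $E$. Moreover, there are a subsequence $\Lambda'$ and a finite set $Z\subset\R\setminus E$ of zeros of $\widehat\nu$ with the following property. For every $\xi\in\C\setminus E$ and every sufficiently small $r>0$, the number of zeros of $Q_n$ in $\{|z-\xi|<r\}$ equals ${\bf 1}_e(\xi)+{\bf 1}_Z(\xi)$ for all large $n\in\Lambda'$.
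\end{lem}

\begin{proof}
Let $\xi\in e$. Then $\mu(\{\xi\})>0$ if $p<\infty$, and $w(\xi)>0$ if $p=\infty$, so $q_n(\xi)$ is bounded. The residue $\lambda_n(\{\xi\})$ of $\Psi_n$ tends to zero by (\ref{psi0}). Hence $\nu(\{\xi\})=0$.

Thus $G=\widehat\nu$ is holomorphic off $E$. Its finite zeros lie in the gaps of $E$, where $G'<0$. They are therefore simple, and each gap contains at most one.

Fix $\xi\in\C\setminus E$ and a closed disk centered at $\xi$ which contains no point of $S$ and no zero of $G$, except possibly $\xi$. Let $N_n$ be the number of zeros of $Q_n$ in the disk, and let $d\in\{0,1\}$ be the order of $G$ at $\xi$. On the boundary circle, $q_n\Psi_n\to G\ne0$ uniformly. Inside, $\Psi_n$ has at most ${\bf 1}_e(\xi)$ poles. The argument principle gives $N_n\le{\bf 1}_e(\xi)+d$ for large $n\in\Lambda$.

By (\ref{psi0}), $|q_n|\to\infty$ uniformly on the circle. If $\xi\in e$, the boundedness of $q_n(\xi)$ and the minimum principle force $N_n\ge1$. Consequently $0\le N_n-{\bf 1}_e(\xi)\le d$.

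Two admissible radii give the same $N_n$ for large $n$, since $G_n$ eventually has no zeros in the annulus between them. It remains to choose $\Lambda'$ so that $N_n$ is constant at each of the finitely many zeros of $G$.
\end{proof}

\section{Interlacing of zeros and boundary conditions}

Interlacing properties in best $L^p$ approximation were studied by Pinkus and Ziegler \cite{PZ}. We give a proof which covers all our norms. As in Lemma 3.2 of \cite{LL}, it examines the linear combinations of two consecutive polynomials.

\begin{lem}\label{inter}
The zeros of $Q_n$ and $Q_{n+1}$ interlace, in the sense that $Q_n/Q_{n+1}=\widehat\sigma_n$ for a probability measure $\sigma_n$ carried by the zeros of $Q_{n+1}$.
\end{lem}

\begin{proof}
Fix a real $t\neq0$ and set $Q=q_{n+1}-tq_n$. Define
\[
\lambda=\begin{cases}
\lambda_{n+1}-|t|^{p-1}(\sgn t)\lambda_n,& p<\infty,\\
\lambda_{n+1},& p=\infty,\ |t|\le1,\\
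-(\sgn t)\lambda_n,& p=\infty,\ |t|>1.
\end{cases}
\]
Then $Q\lambda\ge0$. For $p<\infty$ this is the monotonicity of the subdifferential of $|u|^p/p$, applied at $u=q_{n+1}(x)$ and $u=tq_n(x)$. For $p=\infty$ it holds because $|q_j|\le 1/w=|q_k|$ on the support of $\lambda_k$, for all $j,k$. The measure $\lambda$ annihilates the polynomials of degree less than $n$. It is not zero, since $\lambda_{n+1}\ne0$, $\int q_nd\lambda_{n+1}=0$ and $\int q_nd\lambda_n=1$.

Suppose that $Q$ has a nonreal zero $\zeta$. Then $Q(x)=|x-\zeta|^2R(x)$ on $\R$, with $\deg R=n-1$. From $\int R\,d\lambda=0$ we get $Q\lambda=0$. So $\lambda$ is carried by at most $n-1$ points, and its orthogonality forces $\lambda=0$, a contradiction.

Therefore $Q_n/Q_{n+1}$ takes no real value in $\C_+$. It behaves like $1/z$ at infinity, so its imaginary part is negative in $\C_+$. Its poles are then simple, with positive residues of sum one.
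\end{proof}

Let $\Gamma=\{z:|\re z|\le\im z,\ 0<\im z\le1\}$. For a function $f$ on $\C_+$ put
\[ f^\sharp(x)=\sup_{z\in\Gamma}|f(x+z)|,\qquad x\in\R . \]
We use the classical weak type inequalities (see \cite[Chapters I and III]{Gar}). For every finite real measure $\lambda$ and every $M>0$,
\begin{equation}\label{weak}
\big|\{\widehat\lambda^{\,\sharp}>M\}\big|+\Big|\Big\{x:\sup_{r>0}\frac{|\lambda|([x-r,x+r])}{r}>M\Big\}\Big|\le\frac{C|\lambda|(\R)}{M},
\end{equation}
where $C$ is an absolute constant.

\begin{defn}
Let the functions $f_n$ be holomorphic and zero free in $\C\setminus\Delta$, and meromorphic at infinity. We call $\{f_n\}$ \emph{tame} if $\{(\log|f_n|)^\sharp\}$ is bounded in $L^2(dx/(1+x^2))$.
\end{defn}

\begin{lem}\label{tame}
The Cauchy transforms of any sequence of probability measures on $\Delta$ form a tame sequence. If $|\Sigma|>0$, then $\|Q_{n+1}\|/\|Q_n\|$ lies between two positive constants, and $\{q_{n+1}/q_n\}$ is tame.
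\end{lem}

\begin{proof}
If $\nu$ is a probability measure on $\Delta$, then $1/\widehat\nu(z)=z-c-\widehat\kappa(z)$. Here $c\in\Delta$, and $\kappa$ is a positive measure on $\Delta$ whose mass, the variance of $\nu$, is at most $|\Delta|^2$ (see the Appendix of \cite{KN}). The first assertion follows from (\ref{weak}) applied to $\nu$ and $\kappa$.

Multiplying $Q_n$ by $x-c$ with $c\in\Delta$ gives $\|Q_{n+1}\|\le|\Delta|\,\|Q_n\|$. Now $wq_{n+1}$ has norm at most one in $L^p(dx)$. By this fact and the preceding estimates, there is an $M$ independent of $n$ such that $|q_{n+1}|$, $\Psi_n^\sharp$, $(1/G_n)^\sharp$ and $\widehat\sigma_n^{\,\sharp}$ are all at most $M$ at some point $x_n\in\Sigma$. Letting $z\to x_n$ vertically in the identity
\[ \frac{\|Q_n\|}{\|Q_{n+1}\|}=\frac{\widehat\sigma_n(z)q_{n+1}(z)\Psi_n(z)}{G_n(z)} \]
bounds its left side by $M^4$. Lemma \ref{inter} now shows that $\{q_{n+1}/q_n\}$ is tame.
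\end{proof}

The next lemma concerns the functions that will appear as local limits of $q_n$, $\Psi_n$ and $G_n$.

\begin{lem}\label{entire}
Let $P\not\equiv0$ be a real entire function of exponential type with only real zeros. Let $\lambda$ be a real measure on $\R$ with $\int(1+t^2)^{-1}d|\lambda|<\infty$. Let $\Psi$ be holomorphic in $\C\setminus\R$ with $\Psi(\bar z)=\overline{\Psi(z)}$, and put $G=P\Psi$. Assume the following.
\begin{itemize}
\item[(i)] $\displaystyle\Psi(z)-\Psi(\zeta)=(\zeta-z)\int\frac{d\lambda(t)}{(z-t)(\zeta-t)}$ for nonreal $z,\zeta$.
\item[(ii)] If $p<\infty$, then $d\lambda=|P|^{p-1}\sgn P\,dt$. If $p=\infty$, then $|P|\le1$ on $\R$ and $P\lambda=|\lambda|$.
\item[(iii)] $\displaystyle-\im G(iy)=\int\frac{yP(t)\,d\lambda(t)}{t^2+y^2}$ for $y>0$.
\item[(iv)] For $y\ge1$, both $|G(iy)|$ and $|P'(iy)/P(iy)|$ lie between two positive constants.
\end{itemize}
Then $\tau=\lim_{y\to\infty}y^{-1}\log|P(iy)|$ exists and is positive, and
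\begin{equation}\label{loc}
\lim_{y\to\infty}\arg G(iy)=-\frac\pi2,\qquad
\lim_{y\to\infty}\frac{|P(iy)|e^{-\tau y}}{|G(iy)|^{1/p}}=C_p,
\end{equation}
where $C_p>0$ depends only on $p$.
\end{lem}

\begin{proof}
For a measure $\kappa$ write $\langle\kappa\rangle_y=\frac1\pi\int y(t^2+y^2)^{-1}d\kappa(t)$, and identify a function $f$ with $f\,dt$. Put
\[ I_y=\langle P\lambda\rangle_y=-\frac1\pi\im G(iy). \]
We first express $P(iy)$ and $\Psi(iy)$ through such averages.

By (ii) and (iii), $\int|P|(1+t^2)^{-1}dt<\infty$. Since $P$ has exponential type and no zeros in $\C_+$, Nevanlinna's formula \cite[Chapter III]{Koo} applies. It gives a real $\tau$ such that $\log|P(z)|-\tau\im z$ is, in $\C_+$, the Poisson integral of $\log|P|$. Hence $y^{-1}\log|P(iy)|\to\tau$ and, on differentiating, $P'(iy)/P(iy)\to-i\tau$. As $|P(iy)|$ is nondecreasing, $\tau\ge0$, and (iv) gives $\tau>0$.

By Jensen's inequality, $|P(z)e^{ik\tau z}|$ has a harmonic majorant in $\C_+$ for $k\ge1$. So $P(z)e^{ik\tau z}$ is the Poisson integral of its boundary values, and
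\begin{equation}\label{idP}
\langle Pe^{ik\tau t}\rangle_y=P(iy)e^{-k\tau y},\qquad k=1,2,\ldots
\end{equation}

Fix $y>0$. Computing from (i) the divided difference of $\Psi$ at $z,iy,-iy$, we find
\[
\frac{\Psi(z)}{z^2+y^2}=\int\frac{d\lambda(t)}{(z-t)(t^2+y^2)}+\frac1{2iy}\Big(\frac{\Psi(iy)}{z-iy}-\frac{\Psi(-iy)}{z+iy}\Big).
\]
For $z=iY$ with $Y>y$, the right side equals $-i\int_0^\infty e^{-sY}B(s)\,ds$, where
\[
B(s)=\int\frac{e^{-ist}\,d\lambda(t)}{t^2+y^2}+\frac{\Psi(iy)e^{sy}-\Psi(-iy)e^{-sy}}{2iy}.
\]
Let $0<c<\tau$. The left side is $\mathcal O(e^{-cY})$ as $Y\to+\infty$, because $\Psi=G/P$. It follows that $\int_0^ce^{(c-s)Y}B(s)\,ds$, an entire function of $Y$ of exponential type, is bounded on the positive axis. It is also bounded for $\re Y\le0$, and it tends to zero as $Y\to-\infty$. By the Phragm\'en--Lindel\"of and Liouville theorems it vanishes identically, so $B=0$ on $[0,c]$. By continuity $B(\tau)=0$, that is,
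\begin{equation}\label{idPsi}
\Psi(iy)e^{\tau y}-\overline{\Psi(iy)}e^{-\tau y}=-2\pi i\,\langle e^{-i\tau t}\lambda\rangle_y .
\end{equation}
In particular $\lambda\ne0$, and so $I_y>0$.

For a continuous $2\pi$-periodic function $u$, let $[u]_r$ be its norm in $L^r(d\theta/2\pi)$. As $y\to\infty$, the average $\langle u(\tau t+\theta)\rangle_y$ tends to the mean of $u$, uniformly in $\theta$. Thus (ii) and H\"older's inequality give, uniformly in $\theta$,
\begin{equation}\label{hold}
\begin{aligned}
|\langle u(\tau t+\theta)P\rangle_y|&\le([u]_{p'}+o(1))\,I_y^{1/p},\\
|\langle u(\tau t+\theta)\lambda\rangle_y|&\le([u]_{p}+o(1))\,I_y^{1-1/p}.
\end{aligned}
\end{equation}
Let $c_p=[\cos]_p$, and define
\[
\alpha_y=\frac{2c_p|P(iy)|e^{-\tau y}}{I_y^{1/p}},\qquad
\beta_y=\frac{|\Psi(iy)|e^{\tau y}}{2\pi c_pI_y^{1-1/p}} .
\]
Since $\lambda$ is real, $|\langle e^{-i\tau t}\lambda\rangle_y|=\langle\cos(\tau t+\theta)\lambda\rangle_y$ for some $\theta$. Hence (\ref{idPsi}) and the second line of (\ref{hold}) give $\limsup\beta_y\le1$.

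To bound $\alpha_y$ we use the test function from the classical proof that the cosine is extremal in $L^p$. Let $u$ be a Fej\'er mean of $c_p^{1-p}|\cos\theta|^{p-1}\sgn\cos\theta$ if $p<\infty$, and of $\pi(\delta_0-\delta_\pi)$ if $p=\infty$. Then $u(\theta)=2\sum_{k=1}^mu_k\cos k\theta$ and $[u]_{p'}\le1$. Moreover $u_1\to c_p$ as $m\to\infty$. For fixed $m$, choose $\theta$ with $e^{i\theta}P(iy)>0$. By (\ref{idP}),
\[
\langle u(\tau t+\theta)P\rangle_y=2|P(iy)|e^{-\tau y}\big(u_1+\mathcal O(e^{-\tau y})\big).
\]
The first line of (\ref{hold}) gives $\limsup\alpha_y\le c_p/u_1$. Letting $m\to\infty$, we obtain $\limsup\alpha_y\le1$.

On the other hand,
\[ \alpha_y\beta_y=\frac{|G(iy)|}{-\im G(iy)}\ge1 . \]
So $\alpha_y\to1$ and $\beta_y\to1$. This proves (\ref{loc}) with $C_p=\pi^{-1/p}/(2c_p)$.
\end{proof}

We now derive the boundary conditions. To treat ratio and relative asymptotics together, we use a second norm, possibly equal to the first, with the same $p$, $S$ and $\Sigma$ and with weight $w^*$. Fix $l\in\{0,1\}$. In the next theorem and its proof, $q_n^*$ is a normalized extremal polynomial of degree $n+l$ for the second norm, and the other starred objects are those attached to $q_n^*$. Nothing is assumed about the structure of $S$.

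\begin{theo}\label{bdry}
Let $|\Sigma|>0$ and suppose that $\{q_n^*/q_n\}$ is tame. Suppose that, along a sequence $\Lambda$,
\[ G_n\to G,\qquad G_n^*\to G^*,\qquad q_n^*/q_n\to F\not\equiv0,\qquad\K\subset\C_+ . \]
Then the boundary values from $\C_+$ satisfy
\begin{equation}\label{bc}
\arg G=-\frac\pi2,\qquad |F|=\frac{w}{w^*}\Big|\frac{G^*}{G}\Big|^{1/p}\qquad\text{a.e. on }\Sigma .
\end{equation}
\end{theo}

\begin{proof}
\emph{Step 1: choice of points.} Fix $\varepsilon>0$. By the theorems of Lebesgue and Egorov, there is a Borel set $\Sigma_\varepsilon\subset\Sigma$ with $|\Sigma\setminus\Sigma_\varepsilon|<\varepsilon$ on which $w$ and $1/w$ are bounded, and on which the following limits are uniform as $r\to0$:
\begin{equation}\label{leb}
\begin{aligned}
&\frac1r\big|\mu-w(x)^pdt\big|([x-r,x+r])\to0&&(p<\infty),\\
&\frac1r\int_{x-r}^{x+r}|w(t)-w(x)|\,dt\to0,\quad\sup_{|t-x|\le r}w(t)\to w(x)&&(p=\infty).
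\end{aligned}
\end{equation}
The last limit uses upper semicontinuity. We require the same properties for the second norm.

The function $L_n=q_n'/(nq_n)$ is the Cauchy transform of a probability measure on $\Delta$. The same is true of $L_n^*=(q_n^*)'/(nq_n^*)$, up to the factor $(n+l)/n$. Let $A_n$ be the set of $x\in\Sigma_\varepsilon$ such that
\begin{equation}\label{good}
\begin{gathered}
w(x)|q_n(x)|\le M,\qquad\Psi_n^\sharp(x)\le M,\qquad|\lambda_n|([x-r,x+r])\le Mr\quad(r>0),\\
M^{-1}\le|G_n|,\ |L_n|,\ |q_n^*/q_n|\le M\quad\text{on }x+\Gamma,
\end{gathered}
\end{equation}
and such that the corresponding bounds hold for the starred objects. By Chebyshev's inequality, (\ref{weak}) and tameness, we can fix $M=M(\varepsilon)$ so that $|\Sigma\setminus A_n|<2\varepsilon$ for all $n$.

\emph{Step 2: local limits.} For $x\in\Sigma$ define
\[
P_{n,x}(z)=w(x)q_n\Big(x+\frac zn\Big),\quad G_{n,x}(z)=G_n\Big(x+\frac zn\Big),\quad\lambda_{n,x}(A)=\frac{n\lambda_n(x+A/n)}{w(x)} .
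\]
By (\ref{prod}), $G_{n,x}/P_{n,x}$ is the Cauchy transform of $\lambda_{n,x}$, and $G_{n,x}$ is that of the positive measure $P_{n,x}\lambda_{n,x}$.

Let $x\in A_n$. Since $q_n=G_n/\Psi_n$, we have $w(x)M^{-2}\le|P_{n,x}(0)|\le M$. The zeros of $P_{n,x}$ are real, so $|P_{n,x}(z)|\le|P_{n,x}(\zeta)|$ for $\zeta=\re z+i|z|$. The logarithmic derivative of $P_{n,x}$ is $L_n(x+z/n)$. Integrating it along the segment from $0$ to $\zeta$ gives
\[ |P_{n,x}(z)|\le Me^{2M|z|},\qquad|z|\le n . \]
Also, $G_{n,x}$ maps $\C_+$ into the lower half plane, and $M^{-1}\le|G_{n,x}(i)|\le M$. Hence the quadruples
\[ X_{n,x}=(P_{n,x},G_{n,x},P^*_{n,x},G^*_{n,x}),\qquad n\ge1,\quad x\in A_n, \]
have compact closure $\mathcal X$ in $(H(\C)\times H(\C_+))^2$, with the topology of locally uniform convergence. By Hurwitz's theorem, no component of an element of $\mathcal X$ vanishes in $\C_+$.

Let $(P,G,P^*,G^*)$ be a limit of $X_{n,x}$ along a sequence with $n\to\infty$ and $x=x_n\in A_n$. We check the hypotheses of Lemma \ref{entire} for $P$ and $\Psi=G/P$, extended to the lower half plane by symmetry.

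The function $P$ is real, has exponential type, and has only real zeros. By (\ref{good}), $|\lambda_{n,x}|([-T,T])\le CT$ for all $T>0$. So, along a subsequence, $\lambda_{n,x}$ converges vaguely to a measure $\lambda$. The integrals $\int_{|t|>T}t^{-2}d|\lambda_{n,x}|$ are $\mathcal O(1/T)$ uniformly in $n$, and therefore (i) passes to the limit. Property (iv) follows from (\ref{good}). The measure in the Herglotz representation of $-G$ is the vague limit $P\lambda$ of $P_{n,x}\lambda_{n,x}$. That representation has no linear term, by (iv), and this gives (iii).

For (ii), first let $p<\infty$. By (\ref{leb}), the measures $A\mapsto n\mu(x+A/n)/w(x)^p$ converge to $dt$ in variation on bounded intervals. The density of $\lambda_{n,x}$ with respect to them is $s_n(x+t/n)|P_{n,x}(t)|^{p-1}$. It is locally uniformly bounded, and it tends to $|P|^{p-1}\sgn P$ off the zeros of $P$. This proves (ii) for $p<\infty$.

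If $p=\infty$, then $w|q_n|\le1$ and (\ref{leb}) give $|P|\le1$ on $\R$. By Lemma \ref{dual} and (\ref{leb}), on each bounded interval
\[ P_{n,x}\lambda_{n,x}=\frac{w(x)}{w(x+t/n)}\,|\lambda_{n,x}|\ge(1-o(1))|\lambda_{n,x}| . \]
Hence $P\lambda\ge|\lambda|$, and equality holds because $|P|\le1$.

Thus Lemma \ref{entire} applies to $(P,G)$, and likewise to $(P^*,G^*)$. The number $\tau$ is the same for both pairs, because $|P^*/P|$ lies between two positive constants on the positive imaginary axis. For $y\ge1$, consider the continuous function on $\mathcal X$ given by
\[
J_y=\min\Big\{1,\ \Big|\arg G(iy)+\frac\pi2\Big|+\Big|\log\Big|\frac{P^*(iy)}{P(iy)}\Big|-\frac1p\log\Big|\frac{G^*(iy)}{G(iy)}\Big|\Big|\Big\}.
\]
By (\ref{loc}), $J_y\to0$ as $y\to\infty$ at every limit quadruple.

\emph{Step 3: convergence in measure.} Transport Lebesgue measure from $A_n$ to $\mathcal X$ by the map $x\mapsto X_{n,x}$. After replacing $\Lambda$ by a diagonal subsequence, these measures converge weakly for each $\varepsilon=1,1/2,1/3,\ldots$. Each limit measure is carried by the limit quadruples of Step 2. The formula for $J_y(X_{n,x})$ makes sense for every $x\in\Sigma$, and dominated convergence gives
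\[
\limsup_{y\to\infty}\ \limsup_{n\in\Lambda}\int_\Sigma J_y(X_{n,x})\,dx\le2\varepsilon .
\]
The left side does not depend on $\varepsilon$, so it is zero. Choose $y_n\to\infty$ so slowly that $\eta_n=y_n/n\to0$ and $\int_\Sigma J_{y_n}(X_{n,x})\,dx\to0$ along $\Lambda$. Put
\[ u_n=\arg G_n,\qquad v_n=\log\Big|\frac{q_n^*}{q_n}\Big|-\frac1p\log\Big|\frac{G_n^*}{G_n}\Big| . \]
Then, in measure on $\Sigma$,
\begin{equation}\label{meas}
u_n(x+i\eta_n)\to-\frac\pi2,\qquad v_n(x+i\eta_n)\to\log\frac{w(x)}{w^*(x)} .
\end{equation}

\emph{Step 4: passage to the boundary.} The function $v_n(z+i\eta_n)$ is harmonic in the closed upper half plane and is $\mathcal O(\log|z|)$ at infinity. It is therefore the Poisson integral of its restriction to $\R$. By tameness, these restrictions are bounded in $L^2(dx/(1+x^2))$. Let $v$ be a weak limit point. Its Poisson integral is
\[ \lim_{n\in\Lambda}v_n(z+i\eta_n)=\log|F(z)|-\frac1p\log\Big|\frac{G^*(z)}{G(z)}\Big| . \]
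By (\ref{meas}), $v=\log(w/w^*)$ a.e. on $\Sigma$. Fatou's theorem now gives the second relation in (\ref{bc}). The same argument, applied to the uniformly bounded functions $u_n$, gives the first.
\end{proof}

\section{Proofs of the main results}

Throughout this section $S=E\cup e$, where
\[ E=\bigcup_{j=0}^m[a_j,b_j],\qquad a_0<b_0<a_1<\cdots<b_m . \]
We assume that $w>0$ a.e. on $E$ and that every point of $e=S\setminus E$ is isolated in $S$. Put $\Omega=\overline{\C}\setminus E$.

We recall some function theory in $\Omega$; see \cite{Wid,SY}. A multivalued analytic function with single valued modulus gains a unimodular factor along each closed curve. These factors form its \emph{character}. Blaschke products and outer functions are of this kind, and we use their branches in $\overline{\C}\setminus[a_0,b_m]$ with positive leading coefficient at infinity.

Let $g$ be the Green function of $\Omega$ with pole at infinity and $\widetilde g$ its conjugate. Put $\varphi=\exp(g+i\widetilde g)$, so that $\varphi(z)\sim z/\capa(E)$, and let $\chi$ be the character of $\varphi$. For $m=0$ all characters are trivial and $\varphi$ is the map in (\ref{rak}). The harmonic measure at infinity, on the two banks of $E$, is denoted by $\omega$.

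We need the following special case of \cite[Theorem D]{SY}.
\begin{itemize}
\item[(S)] The Cauchy transform of a nonzero positive measure, carried by $E$ and finitely many other real points, has no singular factor in $\Omega$. That is, it is an outer function times a quotient of finite Blaschke products.
\end{itemize}
Theorems \ref{main} and \ref{rel} use (S) only for a measure $\nu$ on a single interval. That case is elementary: $\log(\varphi\widehat\nu)$ has bounded imaginary part, so it belongs to the Hardy space $H^2$ of $\Omega$.

\begin{lem}\label{system}
Every sequence of degrees tending to infinity has a subsequence $\Lambda$ with the following properties. For each $k\in\mathbb Z$ there is a finite set $Z_k\subset\R\setminus E$ such that
\[
\lim_{n\in\Lambda}G_{n+k}=G^{(k)},\qquad\lim_{n\in\Lambda}\frac{q_{n+k+1}}{q_{n+k}}=F^{(k)},\qquad\K\subset\C\setminus(S\cup Z_k\cup Z_{k+1}),
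\]
and the limits solve the following system.
\begin{itemize}
\item[1)] $G^{(k)}$ is the Cauchy transform of a probability measure on $E$, and $G^{(k)}=0$ on $Z_k$.
\item[2)] $F^{(k)}$ is meromorphic in $\Omega$ and has no singular factor. It has a simple pole at infinity, with positive leading coefficient. Its order at a finite point $\xi\in\Omega$ is ${\bf 1}_{Z_{k+1}}(\xi)-{\bf 1}_{Z_k}(\xi)$.
\item[3)] $\arg G^{(k)}=-\pi/2$ a.e. on the upper bank of $E$.
\item[4)] $|F^{(k)}|=|G^{(k+1)}/G^{(k)}|^{1/p}$ a.e. on both banks of $E$.
\end{itemize}
\end{lem}

\begin{proof}
By a diagonal process, choose $\Lambda$ so that $\nu_{n+k}$ and $\sigma_{n+k}$ converge weakly for every $k$. By Lemma \ref{tame}, we may assume that $\|Q_{n+k+1}\|/\|Q_{n+k}\|$ has a finite positive limit. We may also assume that the conclusion of Lemma \ref{zeros} holds for $Q_{n+k}$ with a set $Z_k$. This gives 1).

Let $\sigma$ be the limit of $\sigma_{n+k}$. The zeros of $Q_{n+k}$ and $Q_{n+k+1}$ accumulate only on $S\cup Z_k\cup Z_{k+1}$. Off this set, by Lemma \ref{inter}, $Q_{n+k}/Q_{n+k+1}$ converges locally uniformly to $\widehat\sigma$, which is zero free there by Hurwitz's theorem. Thus $F^{(k)}$ exists and is a positive multiple of $1/\widehat\sigma$.

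The support of $\sigma$ is discrete in $\Omega$, so $\widehat\sigma$ is meromorphic there. The argument principle and Lemma \ref{zeros} give the orders stated in 2). In particular $\sigma$ has finitely many masses off $E$, and (S) applies.

Finally, 3) and 4) follow from Theorem \ref{bdry}, with $l=1$ and equal norms, and from symmetry with respect to $\R$.
\end{proof}

The solutions of this system are described by an extremal problem of the kind introduced in \cite{Wid}. Let $H^p(\alpha)$ be the space of functions of the Smirnov class in $\Omega$ which have character $\alpha$ and boundary modulus in $L^p(\omega)$. Put
\[ \gamma(\alpha)=\sup\{|f(\infty)|:f\in H^p(\alpha),\ \|f\|_{L^p(\omega)}\le1\}. \]
We call $f\in H^p(\alpha)$ \emph{extremal} if it has norm one and $f(\infty)=\gamma(\alpha)$.

\begin{theo}\label{several}
Let $1\le p\le\infty$, let $S=E\cup e$ be as above, and let $\Lambda$ be as in Lemma \ref{system}. There are a character $\alpha$ and extremal functions $f_k\in H^p(\alpha\chi^{-k})$ such that, for every $k\in\mathbb Z$,
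\[
\lim_{n\in\Lambda}\frac{q_{n+k}(z)}{q_n(z)}=\varphi^k(z)\frac{f_k(z)}{f_0(z)},\qquad\K\subset\C\setminus\Delta,
\]
and
\[
\lim_{n\in\Lambda}\frac{\|Q_{n+k}\|}{\|Q_n\|}=\capa(E)^k\frac{\gamma(\alpha)}{\gamma(\alpha\chi^{-k})} .
\]
If $\chi^N=1$, then $\|Q_{n+N}\|/\|Q_n\|\to\capa(E)^N$ along all degrees. If in addition $p>1$, then $q_{n+N}/q_n\to\varphi^N$ along all degrees, $\K\subset\C\setminus\Delta$.
\end{theo}

\begin{proof}
The function $G^{(k)}$ decreases on each gap $(b_{j-1},a_j)$. So there is $c_j\in[b_{j-1},a_j]$, depending on $k$, such that $G^{(k)}>0$ on $(b_{j-1},c_j)$ and $G^{(k)}<0$ on $(c_j,a_j)$. We claim that
\begin{equation}\label{G}
G^{(k)}(z)=\frac{\prod_{j=1}^m(z-c_j)}{\sqrt{\prod_{j=0}^m(z-a_j)(z-b_j)}} .
\end{equation}
Indeed, both sides behave like $1/z$ at infinity. Their arguments are bounded harmonic functions in $\C_+$, and by 3) they agree a.e. on $\R$.

Integrating (\ref{G}) around $E$ shows that $|G^{(k)}|\,|dz|/2\pi$ is a probability measure on the two banks. Write it as $\rho_k\,d\omega$. Then $\log\rho_k\in L^1(\omega)$, since $\omega$ also has a density of the form (\ref{G}). Let $f_k$ be the Blaschke product with zero set $Z_k$, multiplied by the outer function with boundary modulus $\rho_k^{1/p}$. It has norm one in $L^p(\omega)$.

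By 2) and 4), the functions $F^{(k)}$ and $\varphi f_{k+1}/f_k$ have the same zeros, poles and boundary modulus. Neither has a singular factor, and both have a positive leading coefficient. Hence
\begin{equation}\label{F}
F^{(k)}=\varphi\,\frac{f_{k+1}}{f_k}.
\end{equation}
Let $\alpha$ be the character of $f_0$. Since $F^{(k)}$ is single valued, $f_k$ has character $\alpha\chi^{-k}$.

To see that $f_k$ is extremal, take $f\in H^p(\alpha\chi^{-k})$. By 1), the function $fG^{(k)}/f_k$ is single valued and holomorphic in $\Omega$, and it belongs to the Smirnov class. By H\"older's inequality,
\[
\frac1{2\pi}\oint_E\Big|\frac{fG^{(k)}}{f_k}\Big|\,|dz|=\int|f|\rho_k^{1-1/p}d\omega\le\|f\|_{L^p(\omega)} .
\]
Cauchy's theorem therefore applies on the banks of $E$, and it yields
\[
\frac{|f(\infty)|}{f_k(\infty)}=\Big|\int\frac f{f_k}\,\rho_k\,d\omega\Big|\le\|f\|_{L^p(\omega)} .
\]
So $f_k$ is extremal. If $p>1$ and $f$ is also extremal, equality in these estimates forces $f/f_k\ge0$ and $|f|=|f_k|$ a.e. on the boundary. Thus $f=f_k$.

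Multiplying the relations (\ref{F}) gives the first limit, and comparing leading coefficients gives the second. If $\chi^N=1$, then $f_N(\infty)=f_0(\infty)$, and $f_N=f_0$ when $p>1$. The corresponding limits for $k=N$ do not depend on $\Lambda$, so they hold along all degrees.
\end{proof}

\noindent{\sl Proof of Theorem \ref{main} and Corollary \ref{cor}.}
Here $m=0$. Take any $\Lambda$ as in Lemma \ref{system}. By (\ref{G}),
\[ G^{(k)}(z)=G(z):=\frac1{\sqrt{(z-a)(z-b)}} \]
for every $k$. This function has no finite zeros, so $Z_k=\emptyset$. Also $\rho_k\equiv1$, hence $f_k\equiv1$, and (\ref{F}) gives $F^{(k)}=\varphi$.

The system thus has only one solution. Consequently $G_n\to G$ and $q_{n+1}/q_n\to\varphi$ along all degrees, $\K\subset\C\setminus S$. Comparing leading coefficients, we get $\|Q_n\|/\|Q_{n+1}\|\to\varphi'(\infty)=4/(b-a)$, and Theorem \ref{main} follows.

The assertion on zeros in Corollary \ref{cor} is Lemma \ref{zeros} with $Z=\emptyset$. The convergence $G_n\to G$ means that $\nu_n$ tends weakly to the arcsine distribution on $[a,b]$. For $p<\infty$ we have $d\nu_n=|q_n|^pd\mu$, which completes the proof.\hfill$\Box$

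\medskip

\noindent{\sl Proof of Theorem \ref{rel}.}
Both norms satisfy the hypotheses of Theorem \ref{main}, so $G_n$ and $G_n^*$ converge to the function $G$ above. By (\ref{prod}),
\[
\frac{q_n^*}{q_n}=\frac{\widehat{q_n^*\lambda_n}}{G_n},\qquad\frac{q_n}{q_n^*}=\frac{\widehat{q_n\lambda_n^*}}{G_n^*}.
\]
The two norms are equivalent. By (\ref{orth}), the measures $q_n^*\lambda_n$ and $q_n\lambda_n^*$ therefore have bounded total variation. It follows from (\ref{weak}) and Lemma \ref{tame} that $\{q_n^*/q_n\}$ is tame.

Take any subsequence along which these measures converge weakly, say to $\kappa$ and $\kappa^*$. Along it $q_n^*/q_n\to F$, $\K\subset\overline{\C}\setminus S$, where
\[ F=\widehat\kappa/G,\qquad1/F=\widehat{\kappa^*}/G,\qquad F(\infty)>0 . \]
Each point of $e$ attracts exactly one zero of $q_n$ and one of $q_n^*$. By the argument principle, $F$ is holomorphic and zero free in $\Omega$. Hence $\kappa$ and $\kappa^*$ are carried by $\wD$.

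Applying (S) to their positive and negative parts shows that $F$ and $1/F$ belong to the Smirnov class. So $F$ is outer. Theorem \ref{bdry} with $l=0$ gives $|F|=w/w^*=1/h$ a.e. on $\wD$. Therefore $F=1/D$ for every such subsequence, and the theorem follows.\hfill$\Box$

\end{document}
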